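# Optimal Accuracy of Ladder Schemes for Parallel Transport on Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ladder schemes approximate parallel transport using only the exponential and logarithm maps. Guigui and Pennec proved that Schild's ladder and the pole ladder with $n$ rungs have error $O(n^{-2})$, with a constant controlled by the curvature $R$ and its covariant derivative $\nabla R$. We introduce a ladder whose error is $O(n^{-4})$ under the same two bounds, at the price of five exponentials and five logarithms per rung. With bounds on $R,\dots,\nabla^kR$, $k\ge1$, the construction reaches order $k+3$, and a randomized variant reaches order $k+\frac72$. Neither the constants nor the number of calls depend on the dimension. We then prove that both exponents are optimal in every dimension $d\geq3$, among all adaptive algorithms that evaluate the exponential, the logarithm and the metric at arbitrary arguments. The same holds for $k=0$ if the differential of the exponential is available. The lower bound rests on layered perturbations of $\mathbb H^2\times\mathbb R$. Every layer twists parallel transport, but any given geodesic is sensitive to the direction of the twist in at most eight layers.

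## 1 Introduction

Statistics on manifolds often requires moving a tangent vector from one point to another. Parallel transport does this canonically, but it rarely has a closed form. When routines for geodesics are already at hand, it is natural to build the transport from them, and to ask what accuracy a given number of calls can buy.

Two families of such schemes are in use. The fanning scheme [12, 20] approximates transport by Jacobi fields and converges linearly. Schild's ladder and the pole ladder [11] iterate geodesic parallelograms. Rumpf and Wirth [17] proved first-order convergence of a variational Schild's ladder, and their approach was recently extended to Sobolev curves [4]. Pennec [15] expanded one rung of the pole ladder and showed that it is exact in symmetric spaces. The best convergence result for ladders that we know is due to Guigui and Pennec [9, Theorem 2]. If the vector is scaled by $n^{-\alpha}$, Schild's ladder with $n$ rungs has error at most
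$$\frac{\tau}{n^\alpha}+\frac{\beta}{n^2},$$
where $\tau$ and $\beta$ are controlled by $R$ and $\nabla R$. They obtain quadratic convergence for the pole ladder too, and observe that a term $(\nabla_wR)(w,v)w$ prevents their variants from doing better.

Higher orders are known when other information is available. One can integrate the transport equation if its coefficients are known, as in [8]. Harland [10] reaches order four for connections induced on sub-bundles, by combining forward and backward projections with extrapolation. Such gains are normally paid for with additional derivatives. This leads to the question studied here: for given bounds on the curvature and its derivatives, what is the best possible speed of convergence?

We first show that the bounds on $R$ and $\nabla R$ are enough for order four. The differential of the exponential differs from parallel transport by a term that is linear in the curvature, and this term is the same in both directions of travel. A few round trips across a rung therefore remove it entirely, however the curvature varies. We call the resulting scheme the *shuttle ladder*. With $k$ bounded derivatives of $R$, its error is at most $\tau/n^\alpha+\beta/n^{k+3}$ (Theorem 2). Randomization adds one half to the order (Theorem 3).

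We then show that no algorithm does better (Theorem 4). For $k\ge 1$ and $d\ge3$, the smallest worst-case error achievable with $N$ calls is of exact order $N^{-(k+3)}$ for deterministic algorithms and $N^{-(k+7/2)}$ for randomized ones. The difficulty is that a single geodesic carries information about the metric along its whole length, so a perturbation cannot simply be hidden between sample points.

Several ingredients are borrowed. The round trips evaluate the binomial series for a polar factor [5]. Orthogonal factors of projections were used to approximate transport in [18]. The composition rule is Suzuki's [19], and the randomization is a single-term estimator as in [16]. The counting argument in the lower bound goes back to Bakhvalov [1], see also [13]. That travel times across a layered medium do not detect a rearrangement of the layers is classical in seismology [7].

Section 2 treats the shuttle ladder, Section 3 its randomized variation, and Section 4 optimality. Two computations are deferred to the appendices.

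### 1.1 Notations and Assumptions

Let $(\mathcal M,g)$ be a smooth complete Riemannian manifold of dimension $d$, with $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$. Fix $v,w\in T_x\mathcal M$ and $\gamma(t)=\exp_x(tw)$, $t\in[0,1]$. Write $\Pi_s^t$ for the parallel transport along $\gamma$ from time $s$ to time $t$. The goal is to approximate $\Pi_0^1v$.

Let $\delta>0$ be a lower bound for the injectivity radius at the points of $\gamma$, and let $K$ be the closed $\delta$-neighborhood of $\gamma$. Using operator norms, set
$$\kappa_j=\sup_K\|\nabla^jR\|,\qquad \Lambda_k=\max_{0\le j\le k}\kappa_j^{1/(j+2)}.$$
The letter $C$ denotes absolute constants, and $C_k,c_k$ denote positive constants that depend only on $k$. Their values may change from line to line.

In the analysis, we identify the tangent spaces along $\gamma$ by parallel transport, so that $\Pi_s^t=I$. The schemes themselves never use this identification. The Jacobi operator $A(t)=R(\cdot,\dot\gamma(t))\dot\gamma(t)$ is then a symmetric matrix, and
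$$\|A^{(j)}(t)\|\le\kappa_j\|w\|^{j+2}.\tag{1}$$

### 1.2 The fanning step and its linear part

Our building block is the step of the fanning scheme, written with a logarithm as in [9]. For $s,t\in[0,1]$, in either order, and small $u\in T_{\gamma(s)}\mathcal M$, let
$$\mathrm{fs}_{s,t}(u)=\log_{\gamma(t)}\exp_{\gamma(s)}\big((t-s)\dot\gamma(s)+u\big).$$
Its differential at $u=0$ is $B_{s,t}=d(\exp_{\gamma(s)})_{(t-s)\dot\gamma(s)}$. Put
$$a_{s,t}(r)=(t-s)^2A\big(s+r(t-s)\big),\qquad r\in[0,1].$$
By the Jacobi equation, $B_{s,t}=Y(1)$, where $Y''+a_{s,t}Y=0$, $Y(0)=0$ and $Y'(0)=I$. Picard iteration gives $B_{s,t}=\mathcal B(a_{s,t})$, with
$$\mathcal B(a)=I+\sum_{j\ge1}(-1)^j\int_{0<r_1<\dots<r_j<1}\omega_j(r)\,a(r_j)\cdots a(r_1)\,dr.\tag{2}$$
The weight $\omega_j(r)=(1-r_j)(r_j-r_{j-1})\cdots(r_2-r_1)r_1$ has integral $1/(2j+1)!$.

We regard $\mathcal B$ as a holomorphic map on the space of continuous complex matrix functions on $[0,1]$, with the supremum norm. For $\|a\|\le1$,
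$$\|\mathcal B(a)-I\|\le(\sinh1-1)\|a\|\le0.18\,\|a\|.\tag{3}$$

Reversing the direction of travel replaces $a$ by $\check a(r)=a(1-r)$. In (2), this only reverses the order of the factors. In particular $B_{t,s}=B_{s,t}^*$, and *the terms of $\mathcal B(a)$ and $\mathcal B(\check a)$ that are linear in $a$ coincide*.

The nonlinear part of the step is controlled by the following lemma, proved in Appendix A.

**Lemma 1.** *Suppose that $|t-s|\,\|w\|+2\|u\|\le\rho$, where $\rho<\delta$ and $\Lambda_1\rho\le1$. Then $\mathrm{fs}_{s,t}(u)$ is well defined and*
$$\|\mathrm{fs}_{s,t}(u)-B_{s,t}u\|\le C\Lambda_1^2\rho\,\|u\|^2.$$

## 2 The Shuttle Ladder

### 2.1 Elementary Construction

Fix an integer $k\ge0$, and set $m=\lceil k/2\rceil+1$ and $l=\lfloor k/2\rfloor$. Let $\lambda_j=4^{-j}\binom{2j}{j}$, so that $(1-z)^{-1/2}=\sum_j\lambda_jz^j$. A *shuttle* carries $u\in T_{\gamma(s)}\mathcal M$ to $\gamma(t)$ in three steps.

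1. Starting from $u_0=u$, make $m$ round trips and record their defects:
$$u_{j+1}=u_j-\mathrm{fs}_{t,s}\big(\mathrm{fs}_{s,t}(u_j)\big),\qquad0\le j<m.$$
2. Form the corrected vector $\tilde u=\sum_{j=0}^m\lambda_ju_j$.
3. Return $S^{(0)}_{s,t}(u)=\mathrm{fs}_{s,t}(\tilde u)$.

For $k\le1$, a rung of the ladder is a single shuttle. For $k=1$, it uses five fanning steps and $\tilde u=u+\frac12u_1+\frac38u_2$.

For larger $k$, we compose shuttles as in [19]. Let $\theta_j=1/(4-4^{1/(2j+5)})\in(\frac13,\frac12)$, which satisfies
$$4\theta_j^{2j+5}+(1-4\theta_j)^{2j+5}=0.\tag{4}$$
Let $s_0,\dots,s_5$ be the times located at the fractions $0,\theta_j,2\theta_j,1-2\theta_j,1-\theta_j,1$ of the way from $s$ to $t$. All of them lie between $s$ and $t$. Define
$$S^{(j+1)}_{s,t}=S^{(j)}_{s_4,s_5}\circ\dots\circ S^{(j)}_{s_0,s_1},\qquad\mathrm{rung}_{s,t}=S^{(l)}_{s,t}.\tag{5}$$
A rung thus consists of $(2m+1)5^l$ fanning steps.

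Let $U_{s,t}$ be the linear map obtained by replacing each fanning step of the rung with its linear part. In the setting of Lemma 1 we have $\Lambda_1^2\rho\|u\|\le1$, so a fanning step multiplies norms by at most an absolute constant. Applying the lemma to each step in turn gives
$$\|\mathrm{rung}_{s,t}(u)-U_{s,t}u\|\le C_k\Lambda_1^2\rho\,\|u\|^2\tag{6}$$
whenever $|t-s|\|w\|+C_k\|u\|\le\rho<\delta$ and $\Lambda_1\rho\le1$.

### 2.2 Taylor expansion

For $\|a\|\le1$, inequality (3) gives $\|I-\mathcal B(\check a)\mathcal B(a)\|\le0.4\|a\|$. We can therefore define the holomorphic map
$$\mathcal Q(a)=\mathcal B(a)\sum_{j\ge0}\lambda_j\big(I-\mathcal B(\check a)\mathcal B(a)\big)^j.$$
Let $\mathcal Q_m$ be the same expression with the sum stopped at $j=m$. The linear part of a shuttle is $\mathcal Q_m(a_{s,t})$. Since $\lambda_j\le1$,
$$\|\mathcal Q(a)-\mathcal Q_m(a)\|\le1.18\sum_{j>m}(0.4\|a\|)^j\le\|a\|^{m+1}.\tag{7}$$

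The operator $Q_{s,t}=\mathcal Q(a_{s,t})=B_{s,t}(B_{s,t}^*B_{s,t})^{-1/2}$ is the orthogonal polar factor of the differential of the exponential. Its distance to parallel transport is governed by commutators of Jacobi operators.

**Theorem 1.** *Let $\ell=|t-s|\,\|w\|$ and assume $\kappa_0\ell^2\le1$. Then*
$$\|Q_{s,t}-\Pi_s^t\|\le\frac1{90}\min\big(\kappa_0^2\ell^4,\ \kappa_0\kappa_1\ell^5\big).$$
*As $t\to s$,*
$$\Pi_t^s\,Q_{s,t}=I+\frac{(t-s)^5}{720}\,[A'(s),A(s)]+O(|t-s|^6).$$
*If the values of $A$ between $s$ and $t$ commute, then $Q_{s,t}=\Pi_s^t$.*

*Proof.* Drop the indices $s,t$ and let $\eta=\sup_{r,r'}\|[a(r),a(r')]\|$. From (1) and the identity $[a(r),a(r')]=[a(r)-a(r'),a(r')]$, we get
$$\eta\le2\min(\kappa_0^2\ell^4,\kappa_0\kappa_1\ell^5).$$
A product of $j$ factors is reversed by $\binom j2$ adjacent transpositions. As $\|a\|\le1$, formula (2) gives
$$\|B-B^*\|\le\eta\sum_{j\ge2}\binom j2\frac1{(2j+1)!}\le0.009\,\eta.$$

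Write $B=QP$ with $P=(B^*B)^{1/2}$, and let $X=Q-I$. Then $B^*X+XP=B-B^*$, that is,
$$2X=(B-B^*)+(I-B^*)X+X(I-P).\tag{8}$$
By (3), the singular values of $B$ are within $0.18\|a\|$ of $1$. Hence both $I-B^*$ and $I-P$ have norm at most $0.18\|a\|$. It follows that $\|X\|\le0.009\,\eta/1.64\le\eta/180$, which proves the first and last claims.

For the expansion, put $h=t-s$. We have
$$[a(r_2),a(r_1)]=h^5(r_2-r_1)[A'(s),A(s)]+O(h^6),\qquad\int\omega_2(r)(r_2-r_1)\,dr=\frac1{360}.$$
The terms with $j\ge3$ contribute $O(h^7)$ to $B-B^*$. The last two terms of (8) are also $O(h^7)$, and the expansion follows. ∎

*Remark 1.* The polar factor is thus exact on short segments in locally symmetric spaces, on surfaces, and more generally in the $\mathfrak P$-spaces of Berndt and Vanhecke [3], where Jacobi operators are diagonal in parallel frames. A shuttle with finitely many round trips only approximates this factor.

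To reach higher orders without spending extra derivatives, we need to know that $\mathcal Q$ responds only weakly to a change of curvature.

**Lemma 2.** *For $\|a\|\le1$, we have $\mathcal Q(\check a)\mathcal Q(a)=I$ and $\|\mathcal Q(a)-I\|\le\|a\|^2$. If $\|a\|,\|\bar a\|\le\mu\le\frac12$, then*
$$\|\mathcal Q(a)-\mathcal Q(\bar a)\|\le4\mu\,\|a-\bar a\|.$$

*Proof.* Let $B=\mathcal B(a)$, $\check B=\mathcal B(\check a)$ and $f(z)=\sum_j\lambda_j(1-z)^j$. Since $f(B\check B)B=Bf(\check BB)$,
$$\mathcal Q(\check a)\mathcal Q(a)=\check BB\,f(\check BB)^2=I.$$

The maps $B$ and $\check B$ have the same linear term $T(a)$. The linear term of $\mathcal Q$ is therefore $T(a)-\frac12\cdot2T(a)=0$. On the unit ball, $\|\mathcal Q-I\|\le1.18/\sqrt{0.6}-1<1$. The Schwarz lemma on each complex line through the origin now gives $\|\mathcal Q(a)-I\|\le\|a\|^2$.

Finally, Cauchy's estimate on discs of radius $\mu$ bounds the differential of $\mathcal Q$ on the ball of radius $\mu$ by $(2\mu)^2/\mu$. ∎

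**Lemma 3.** *Let $L=\Lambda_k\|w\|$ and $h=|t-s|$. If $Lh<\frac14$, then*
$$\|U_{s,t}-\Pi_s^t\|\le C_k(Lh)^{k+4}.$$

*Proof.* We may assume $L>0$. Let $\bar A$ be the Taylor polynomial of $A$ at $s$ of degree $k-1$, with $\bar A=0$ if $k=0$. By (1), $\|A-\bar A\|\le L^{k+2}h^k$ between $s$ and $t$. On the complex disc $D=\{|z-s|<1/(4L)\}$, we also have $\|\bar A\|\le e^{1/4}L^2\le2L^2$.

We first study the scheme with $\bar A$ in place of $A$. For $z,z'\in D$, define $\bar a_{z,z'}$ from $\bar A$ as in Section 1.2. Its norm is at most $\frac12$. Let $F^{(0)}_{z,z'}=\mathcal Q(\bar a_{z,z'})$, and define $F^{(j)}$ by the rule (5). Since $D$ is convex, $F^{(j)}$ is holomorphic on $D\times D$ and bounded by $2^{5^j}$. Lemma 2 and the symmetry of the nodes give
$$F^{(j)}_{z',z}F^{(j)}_{z,z'}=I.\tag{9}$$

Say that $F$ has *contact* $q$ if $F_{z,z'}=I+(z'-z)^qG(z,z')$ with $G$ holomorphic. If $F^{(j)}$ has an even contact $q\geq 2$, then (9) forces $2G(z,z)=0$, so it has contact $q+1$. By Lemma 2, $F^{(0)}$ has contact $4$, hence $5$.

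Suppose that $F^{(j)}$ has contact $q=2j+5$. On the diagonal, the coefficient of $(z'-z)^q$ in $F^{(j+1)}$ is $(4\theta_j^q+(1-4\theta_j)^q)G(z,z)$, which vanishes by (4). So $F^{(j+1)}$ has contact $q+1$, hence $q+2$. By induction, $F^{(l)}$ has contact $2l+5\ge k+4$. The Schwarz lemma on $D$ yields
$$\|F^{(l)}_{s,t}-I\|\le(2^{5^l}+1)(4Lh)^{k+4}.$$

It remains to compare $U_{s,t}$ with $F^{(l)}_{s,t}$. Each is a product of $5^l$ bounded factors, of the forms $\mathcal Q_m(a)$ and $\mathcal Q(\bar a)$ respectively. Corresponding factors satisfy
$$\|a\|\le(Lh)^2,\qquad\|\bar a\|\le2(Lh)^2,\qquad\|a-\bar a\|\le(Lh)^{k+2}.$$
By (7) and Lemma 2, they differ by at most $(Lh)^{2m+2}+8(Lh)^{k+4}$. Since $2m+2\ge k+4$, replacing the factors one at a time proves the lemma. ∎

### 2.3 Numerical Scheme and proof of convergence

Let $t_i=i/n$ and $\alpha\ge1$. We iterate the rung with the scaling used in [9]:
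$$v_0=v,\qquad v_{i+1}=n^\alpha\,\mathrm{rung}_{t_i,t_{i+1}}\Big(\frac{v_i}{n^\alpha}\Big).\tag{10}$$

**Theorem 2.** *Let $k\ge0$ and $\alpha\ge1$. There is an integer $n_0$, depending only on $k$, $\delta$ and upper bounds for $\Lambda_1,\Lambda_k,\|v\|,\|w\|$, such that for $n\ge n_0$ the sequence (10) is well defined and*
$$\|v_n-\Pi_0^1v\|\le\frac{\tau}{n^\alpha}+\frac{\beta}{n^{k+3}},$$
*where*
$$\tau=C_k\Lambda_1^2(\|v\|+\|w\|)\|v\|^2,\qquad\beta=C_k(\Lambda_k\|w\|)^{k+4}\|v\|.$$
*In particular, for $k=1$ and $\alpha=4$ the error is $O(n^{-4})$, and the only curvature bounds involved are those on $R$ and $\nabla R$.*

*Proof.* Set $\rho=(\|w\|+2C_k\|v\|)/n$, with $C_k$ as in (6). Choose $n_0$ so that, for $n\geq n_0$,
$$\rho<\delta,\qquad\Lambda_1\rho\le1,\qquad\frac{\Lambda_k\|w\|}n<\frac14,\qquad\frac{\tau+\beta}n\le\|v\|.$$
If $\|v_i\|\le2\|v\|$, then $v_{i+1}$ is well defined. In the parallel frame, (6) and Lemma 3 give
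$$\|v_{i+1}-v_i\|\le\|v_{i+1}-U_{t_i,t_{i+1}}v_i\|+\|(U_{t_i,t_{i+1}}-I)v_i\|\le\frac1n\Big(\frac\tau{n^\alpha}+\frac\beta{n^{k+3}}\Big).$$
The right-hand side is at most $\|v\|/n$. By induction, $\|v_i\|\le(1+i/n)\|v\|$ for all $i\le n$. The estimate therefore holds at every rung, and summing it gives the result. ∎

*Remark 2.* If the differential of $\exp$ is available, one can use $U_{s,t}$ itself. Then $\tau=0$, and $\Lambda_1$ is not needed in $n_0$. For $k=0$, this is a third-order scheme that requires no bound on any derivative of the curvature. With values of $\exp$ and $\log$ only, the choice $k=0$, $\alpha>3$ still gives
$$\limsup_{n\to\infty}n^3\|v_n-\Pi_0^1v\|\le C\kappa_0^2\|w\|^4\|v\|.$$

## 3 A Randomized Variation

The error of a rung can be estimated almost without bias by refining it at a single random place. Consider an interval $[s,t]$ of length $1/n$. Choose one of its dyadic subintervals $J=[b,c]$ at random, giving probability $\pi_J=2^{-2j-1}$ to each of the $2^j$ subintervals of length $2^{-j}/n$, $j\ge0$. Let $o$ be the midpoint of $J$. With $u'=\mathrm{rung}_{s,b}(u)$, define
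$$\widehat{\mathrm{rung}}_{s,t}(u)=\mathrm{rung}_{s,t}(u)+\frac1{\pi_J}\,\mathrm{rung}_{c,t}\Big(\mathrm{rung}_{o,c}\big(\mathrm{rung}_{b,o}(u')\big)-\mathrm{rung}_{b,c}(u')\Big).$$
This costs six rungs, whatever $J$ is. Draw independent intervals $J_i\subset[t_i,t_{i+1}]$ in this way, and set
$$v_0=v,\qquad v_{i+1}=\varepsilon_i^{-1}\,\widehat{\mathrm{rung}}_{t_i,t_{i+1}}(\varepsilon_iv_i),\qquad\varepsilon_i=\pi_{J_i}n^{-(k+4)}.$$

**Theorem 3.** *Assume that $\delta=1$ and that $\Lambda_1,\Lambda_k,\|v\|,\|w\|\le1$. For $n\ge C_k$,*
$$\big(\mathbb E\|v_n-\Pi_0^1v\|^2\big)^{1/2}\le C_k\,n^{-(k+7/2)}.$$
*If the fanning steps are replaced by their linear parts, the separate hypothesis on $\Lambda_1$ can be dropped.*

*Proof.* For $J=[b,c]$, write $U_{b,c}=I+E_J$. Lemma 3 gives $\|E_J\|\le C_k|J|^{k+4}$. Let $J',J''$ be the two halves of $J$. The linear part of the randomized rung is $I+Z$, where
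$$Z=E_{[s,t]}+\pi_J^{-1}U_{c,t}\big(E_{J'}+E_{J''}-E_J+E_{J''}E_{J'}\big)U_{s,b}.$$
Since $\pi_J^{-1}|J|^{k+4}\le2n^{-(k+4)}$, we always have $\|Z\|\le C_kn^{-(k+4)}$.

Taking the expectation removes the factor $\pi_J^{-1}$ and sums over all dyadic $J$. As $\sum_J|J|^{k+4}\le2n^{-(k+4)}$,
$$\Big\|\mathbb EZ-E_{[s,t]}-\sum_J(E_{J'}+E_{J''}-E_J)\Big\|\le C_kn^{-2(k+4)}.$$
The sum converges absolutely and telescopes to $-E_{[s,t]}$. Hence $\|\mathbb EZ\|\le C_kn^{-2(k+4)}$.

Let $Z_i$ be the matrix $Z$ of the $i$-th step. As long as $\|v_i\|\le2$, estimate (6) with $\rho=C_k/n$ gives
$$\|v_{i+1}-v_i-Z_iv_i\|\le C_k\,\pi_{J_i}^{-1}\varepsilon_i/n=C_kn^{-(k+5)}.$$
By induction, $\|v_i\|\le2$ for all $i$ once $n\ge C_k$. Therefore
$$\Big\|v_n-v-\sum_{i<n}(Z_i-\mathbb EZ_i)v_i\Big\|\le C_kn^{-(k+4)}.$$
The vector $v_i$ depends only on $J_0,\dots,J_{i-1}$, so the $n$ terms of the last sum are orthogonal in $L^2$. Each has norm at most $C_kn^{-(k+4)}$, and the result follows. ∎

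## 4 Optimality of the Speeds of Convergence

### 4.1 The computational problem

Let $\mathcal G_k$ be the class of smooth complete metrics on $\mathbb R^d$ with injectivity radius at least $1$ and $\|\nabla^jR\|\le1$ for $0\le j\le k$. A metric $g\in\mathcal G_k$ is unknown. An algorithm receives $x,v,w$ with $\|v\|,\|w\|\le1$, makes at most $N$ calls, and outputs an approximation of $\Pi_0^1v$.

A *call* returns $\exp_y(u)$, $\log_y(y')$ or the metric tensor $g_y$. Its arguments are arbitrary and may depend on earlier answers. On the cut locus, $\log$ returns the initial velocities of all minimizing geodesics. When $k=0$, a call to $\exp$ also returns its differential. Computation between calls is unrestricted.

Let $e_k(N)$ be the infimum of the worst-case error over deterministic algorithms. A randomized algorithm is a random choice of a deterministic one. Let $e_k^{\mathrm{ran}}(N)$ be the infimum of the worst-case expected error over randomized algorithms.

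**Theorem 4.** *For all $k\ge0$, $d\ge3$ and $N\ge1$,*
$$\frac{c_k}{N^{k+3}}\le e_k(N)\le\frac{C_k}{N^{k+3}},\qquad\frac{c_k}{N^{k+7/2}}\le e_k^{\mathrm{ran}}(N)\le\frac{C_k}{N^{k+7/2}}.$$
*The lower bounds remain true if every call returns the whole germ of the queried map at its argument.*

The restriction on $d$ is natural: on an oriented surface, transport along $\gamma$ is determined by $\dot\gamma$ and its unit normal. The proof occupies the next three subsections. It suffices to prove the lower bounds for $d=3$, since the examples can be multiplied by a Euclidean factor.

### 4.2 A family of layered metrics

Let $g_0$ be the product metric on $\mathbb H^2\times\mathbb R\cong\mathbb R^3$, and let $z$ be the last coordinate. Fix a unit-speed geodesic $\gamma_0$ of $\mathbb H^2$, and let $\ell_s$ be the line perpendicular to it at $\gamma_0(s)$. In the Fermi coordinates $(r,y)$ of $\ell_s$,
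$$g_0=dr^2+\cosh^2r\,dy^2+dz^2.$$
Here $r$ is the signed distance to $\ell_s$, and $\gamma_0$ is the line $y=0$. For every $s$, the sign of $y$ indicates the side of $\gamma_0$ on which a point lies.

Let $n\ge1$ and $h=1/(2n)$. The *walls* $\ell_{ih}\times\mathbb R$, $0\le i\le n$, are pairwise disjoint. They bound closed *cells* $\mathcal C_1,\dots,\mathcal C_n$ and two closed half-spaces $\mathcal C_0,\mathcal C_{n+1}$. In $\mathcal C_i$ we use the Fermi coordinates of the central line $\ell_{(i-1/2)h}$. The two walls of the cell then lie in $\{r\le-h/2\}$ and $\{r\ge h/2\}$.

Fix two smooth functions on $\mathbb R$:

- $\phi$ is odd, not identically zero and supported in $(-\frac16,\frac16)$, with $|\phi|\le1$ and $r\phi(r)\ge0$;
- $\psi$ is even and supported in $\{\frac16<|r|<\frac13\}$, with $0\le\psi\le1$ and $\psi(\frac14)=1$.

Put $\epsilon=c_kh^{k+2}\le\frac14$, $\chi(r)=\epsilon\phi(r/h)$ and $b(r)=\epsilon\psi(r/h)$. For $\sigma\in\{-1,1\}^n$, define $g_\sigma$ to be $g_0$ on the two half-spaces and
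$$g_\sigma=dr^2+\cosh^2r\,dy^2+\frac{\big(dz-\sigma_i\chi(r)\,dy\big)^2}{1+b(r)}\quad\text{on }\mathcal C_i.\tag{11}$$
This metric is smooth and equals $g_0$ near the walls. The sign $\sigma_i$ matters only in the *core* $\{|r|<h/6\}$ of the cell. The function $b$ places a barrier on each side of the core.

The following lemma is proved in Appendix B.

**Lemma 4.** *If $c_k$ is small enough, then $4g_\sigma\in\mathcal G_k$ for all $n$ and $\sigma$. The curve $(\gamma_0(s),0)$, $0\le s\le\frac12$, is a geodesic of every $g_\sigma$. Parallel transport along it differs from that of $g_0$ by a rotation of the normal plane through the angle $\vartheta\sum_i\sigma_i$. The number $\vartheta$ is independent of $\sigma$ and satisfies $\epsilon h^2/C\le\vartheta\le\epsilon h^2$.*

### 4.3 Geodesics across the layers

Consider a geodesic of $g_\sigma$, and let $E$ be its squared speed. Its momentum $q$ along $\partial_z$ is constant. While it stays in $\mathcal C_i$, its momentum $p$ along the field $\partial_y$ of that cell is constant too. From (11),
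$$\dot y=\frac{p+\sigma_i\chi q}{\cosh^2r},\qquad\dot z=(1+b)q+\sigma_i\chi\dot y,\qquad\dot r^2+V(r)=E,\qquad\ddot r=-\tfrac12V'(r),\tag{12}$$
where
$$V(r)=\frac{(p+\sigma_i\chi(r)q)^2}{\cosh^2r}+(1+b(r))q^2.$$
The maximum of $V$ is attained in $[-h/3,h/3]$. Because $\chi$ is odd and $b$ is even, this maximum equals
$$M(|p|)=\max_r\Big[\frac{(|p|+|\chi(r)q|)^2}{\cosh^2r}+(1+b(r))q^2\Big].$$
For fixed $q$, the function $M$ is nondecreasing and depends neither on the cell nor on $\sigma$.

The walls are totally geodesic. A geodesic that is not contained in a wall therefore crosses walls transversally, and only finitely often in bounded time. Call the part between two consecutive crossings a *visit*. Two distinct lines of $\mathbb H^2$ meet at most once, so no visit takes place in a half-space. A visit is *transmitted* if it joins two different walls, and *reflected* otherwise.

**Lemma 5.** *Consider a visit to $\mathcal C_i$ with momentum $p$.*

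1. *It is transmitted if and only if $M(|p|)<E$.*
2. *If it is transmitted, then changing $\sigma_i$ while keeping its initial point and velocity changes neither its duration nor its final point and velocity.*
3. *The increment $\Delta y$ of $y$ during the visit satisfies $p\,\Delta y\ge0$.*

*Proof.* The visit enters $\{|r|<h/3\}$. Otherwise it would be a geodesic of $g_0$ crossing the same wall twice. In particular $r$ is not constant. By uniqueness for $\ddot r=-V'/2$, it never reaches a point where $V=E$ and $V'=0$. Consequently,
$$\text{if }r\text{ reaches a maximum point of }V,\text{ then }M(|p|)<E.\tag{13}$$
This applies to every transmitted visit. Conversely, if $M(|p|)<E$, then $r$ is strictly monotone. Since $|r|\ge h/2$ at both ends and $|r|<h/3$ in between, $r$ changes sign and the visit is transmitted. This proves 1.

For a transmitted visit, the time spent in the core and the increments of $y$ and $z$ there are
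$$\int_{-h/6}^{h/6}\frac{(1,\dot y,\dot z)}{\sqrt{E-V(r)}}\,dr,$$
with $\dot y,\dot z$ expressed as functions of $r$ by (12). Changing $\sigma_i$ preserves $p$, $q$, $E$ and the inequality $M(|p|)<E$. It replaces each integrand $f(r)$ by $f(-r)$. The geodesic thus leaves the core at the same time and point, with the same velocity. Outside the core the metric is unchanged, which proves 2.

For 3, consider first a transmitted visit. Then
$$p\,\Delta y=\int\frac{p^2}{\cosh^2r}\,dt+\int_{-h/6}^{h/6}\frac{\sigma_i\chi(r)pq}{\cosh^2r\,\sqrt{E-V(r)}}\,dr.$$
We have $V(r)-V(-r)=4\sigma_i\chi(r)pq/\cosh^2r$. Pairing $r$ with $-r$ therefore shows that the second integral is nonnegative.

If the visit is reflected and avoids the core, then $p\dot y\ge0$ throughout.

Suppose finally that it is reflected and enters the core. Then $r$ runs through one of the two intervals $\pm[h/6,h/3]$. Since $V$ is even on their union, (13) shows that neither interval contains a maximum point of $V$. The maximum is thus attained in the core, where $b=0$. It follows that
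$$(|p|+\epsilon|q|)^2+q^2\ge M(|p|)\ge V(h/4)\ge(1+\epsilon)q^2.$$
Hence $|p|\ge(\sqrt\epsilon-\epsilon)|q|\ge\epsilon|q|$, and (12) again gives $p\dot y\ge0$ throughout. ∎

For a point $X$, let $\mathcal I(X)$ be the set of $i\in\{1,\dots,n\}$ such that $X\in\mathcal C_{i-1}\cup\mathcal C_i\cup\mathcal C_{i+1}$. It has at most four elements, and $\mathcal I(\tilde X)\subset\mathcal I(X)$ for $\tilde X$ close to $X$. The key fact is that a geodesic of any length is sensitive only to the signs near its endpoints.

**Lemma 6.** *Suppose that $\exp_X(u)=X'$ for $g_\sigma$, and that $\sigma'$ agrees with $\sigma$ on $\mathcal I(X)\cup\mathcal I(X')$. Then $\exp_X(u)=X'$ for $g_{\sigma'}$ as well.*

*Proof.* The claim is clear if the geodesic lies in a wall or crosses none. Otherwise it consists of an initial piece, a sequence of visits with momenta $p_1,p_2,\dots$, and a final piece.

At the wall between visits $j$ and $j+1$, a computation in $\mathbb H^2$ (Appendix B.1) gives
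$$p_{j+1}-p_j=2\sinh(h/2)\,|\dot r^*|\,\sinh y^*,\tag{14}$$
where $(r^*,y^*)$ are the Fermi coordinates of that wall. So $p_{j+1}-p_j$ has the sign of $y$ at the crossing.

Suppose that $|p_{j+1}|>|p_j|$, and say $p_{j+1}>0$. Then $p_{j+1}>p_j$, so $y>0$ at the start of visit $j+1$. By Lemma 5(3), $y>0$ at its end too. If there is a further visit, (14) gives $p_{j+2}>p_{j+1}$. The case $p_{j+1}<0$ is symmetric.

The sequence $|p_j|$ is therefore first nonincreasing and then increasing. By Lemma 5(1) and the monotonicity of $M$, *the transmitted visits are consecutive*.

The visits before the first transmitted one are all reflected, so they begin and end on the first wall crossed. They take place in the cells on either side of that wall, whose indices are in $\mathcal I(X)$. This covers all visits if none is transmitted. Likewise, the visits after the last transmitted one take place in cells indexed by $\mathcal I(X')$.

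The two metrics thus agree along the reflected visits and along the initial and final pieces. By Lemma 5(2), the transmitted visits have the same outcome for both metrics. Following the pieces in order proves the lemma. ∎

### 4.4 Proof of Theorem 4

For the upper bounds, note that $\gamma(s)$ and $\gamma(t)$ are values of $\exp_x$, and that $(t-s)\dot\gamma(s)=\log_{\gamma(s)}\gamma(t)$ when $|t-s|<1$. A fanning step therefore needs at most five calls. Theorem 2 with $\alpha=k+3$ and Theorem 3 give the stated speeds with $C_kn$ calls. For $k=0$, we use their versions with differentials. For $N$ below a threshold depending on $k$, it suffices to output $0$.

For the lower bounds, take $n=16N$ and the metrics $4g_\sigma$. The factor $4$ does not affect $\exp$, $\log$ or parallel transport. Take $x=(\gamma_0(0),0)$, $w=\frac12\dot\gamma_0(0)$ and $v=\frac12\partial_z$. These are unit vectors for every $4g_\sigma$.

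Run a deterministic algorithm on $4g_\sigma$. Let $\mathcal S(\sigma)$ be the union of the sets $\mathcal I(X)$ over the base points and end points of all its calls. Then $|\mathcal S(\sigma)|\le8N=n/2$.

Let $\sigma'$ agree with $\sigma$ on $\mathcal S(\sigma)$. Each of these calls has the same answer for $\sigma'$:

- For the metric tensor this is immediate, and for $\exp$ it is Lemma 6.
- For $\log_X(X')$, Lemma 6 applied in both directions shows that the sets $\exp_X^{-1}(X')$ coincide. The norms at $X$ coincide too, hence so do the shortest elements of these sets.
- The germs also agree, because $\mathcal I(\tilde X)\subset\mathcal I(X)$ for $\tilde X$ close to $X$.

By induction on the calls, the two runs are identical, and $\mathcal S(\sigma')=\mathcal S(\sigma)$. The cube $\{-1,1\}^n$ is thus partitioned into subcubes on which the output is constant. Each subcube has at least $n/2$ free signs.

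In one such subcube, let $\Sigma$ be the sum of the free signs. Pair each $\sigma$ with the point obtained by changing all its free signs. By Lemma 4 and the inequality $n\vartheta\le1$, the two transported vectors are at distance $2|\sin(\vartheta\Sigma)|\ge\vartheta|\Sigma|$. This distance is measured at a point of a wall, where the two metrics agree. The mean error over the pair is therefore at least $\vartheta|\Sigma|/2$.

Taking all free signs equal gives
$$e_k(N)\ge\frac{\vartheta n}4\ge c_kN^{-(k+3)}.$$

Now let $\sigma$ be uniformly distributed. On each subcube, $\mathbb E\Sigma^2\ge n/2$ and $\mathbb E\Sigma^4\le3(\mathbb E\Sigma^2)^2$, so Hölder's inequality gives $\mathbb E|\Sigma|\ge\sqrt{n/6}$. Every deterministic algorithm thus has average error at least
$$\frac\vartheta2\sqrt{n/6}\ge c_kN^{-(k+7/2)}.$$
Averaging over the random choice of the algorithm proves the lower bound on $e_k^{\mathrm{ran}}(N)$. ∎

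### 4.5 Remarks on Complexity

Under bounds on $R$ and $\nabla R$, the estimate of [9] guarantees accuracy $\varepsilon$ after $O(\varepsilon^{-1/2})$ calls. Theorem 4 shows that the true cost is of order $\varepsilon^{-1/4}$, or $\varepsilon^{-2/9}$ with randomization.

These speeds are out of reach for a deterministic method that only samples the metric and its derivatives at $N$ points, such as a Runge–Kutta integration of the transport equation. To see this, take $n=2N$, $h=1/n$ and
$$g=dr^2+dy^2+dz^2+2\omega\,dr\,(y\,dz-z\,dy),\qquad\omega(X)=c_kh^{k+1}\sum_{i=1}^n\sigma_i\,\varphi\Big(\frac{X-X_i}h\Big).$$
Here $X_i=((i-\frac12)h,0,0)$, and $\varphi\ge0$ is a fixed bump function supported in the ball of radius $\frac13$, with $\varphi(0)=1$. For small $c_k$, this metric is uniformly $C^{k+2}$-close to the Euclidean one. It therefore belongs to $\mathcal G_k$, the injectivity radius being bounded as in Appendix B.3.

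The $r$-axis is a geodesic, and on it $\Gamma^z_{ry}=-\Gamma^y_{rz}=\omega$. Transport along it is thus a rotation of angle $\int\omega\,dr$, a constant multiple of $h^{k+2}\sum_i\sigma_i$. The samples miss at least half of the bumps, so the argument of Section 4.4 gives an error of at least $c_kN^{-(k+1)}$. Access to geodesics is therefore worth at least two orders of convergence.

It also follows that the gain requires accurate geodesics. Theorem 4 counts exact calls, and does not count the work done inside the routines for $\exp$ and $\log$.

## 5 Conclusion

Round trips across a rung cancel the whole part of its linearized error that is linear in the curvature. Under the curvature bounds of [9], this raises the order of convergence from two to four. With $k$ bounded derivatives of the curvature, the order is $k+3$, or $k+\frac72$ with randomization, and no use of $\exp$, $\log$ and the metric can improve either exponent.

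One case is left open. For $k=0$, our bound is uniform over the class only when the differential of $\exp$ is available, because Lemma 1 involves $\nabla R$. We have not determined the optimal uniform speed from values alone under a bound on $R$ alone. All the results concern exact arithmetic, and the choice of $\alpha$ in floating-point computations would need a separate study.

## References

1. Bakhvalov, N.S.: On the approximate calculation of multiple integrals (1959). English translation: J. Complexity 31, 502–516 (2015)
2. Bażański, S.L.: Kinematics of relative motion of test particles in general relativity. Ann. Inst. H. Poincaré A 27, 115–144 (1977)
3. Berndt, J., Vanhecke, L.: Two natural generalizations of locally symmetric spaces. Differential Geom. Appl. 2, 57–80 (1992)
4. Beutler, S., Hartwig, F., Rumpf, M., Wirth, B.: Discrete geodesic calculus in the space of Sobolev curves. arXiv:2505.10298 (2025)
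5. Björck, Å., Bowie, C.: An iterative algorithm for computing the best estimate of an orthogonal matrix. SIAM J. Numer. Anal. 8, 358–364 (1971)
6. do Carmo, M.P.: Riemannian Geometry. Birkhäuser (1992)
7. Gerver, M., Markushevich, V.: Determination of a seismic wave velocity from the travel-time curve. Geophys. J. R. Astron. Soc. 11, 165–173 (1966)
8. Guigui, N., Maignant, E., Trouvé, A., Pennec, X.: Parallel transport on Kendall shape spaces. arXiv:2103.04611 (2021)
9. Guigui, N., Pennec, X.: Numerical accuracy of ladder schemes for parallel transport on manifolds. Found. Comput. Math. 22, 757–790 (2022). Numbering as in arXiv:2007.07585
10. Harland, D.: Approximating the parallel transport of an induced connection. Proc. R. Soc. A 479, 20220761 (2023)
11. Lorenzi, M., Pennec, X.: Efficient parallel transport of deformations in time series of images: from Schild's to pole ladder. J. Math. Imaging Vis. 50, 5–17 (2014)
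12. Louis, M., Charlier, B., Jusselin, P., Pal, S., Durrleman, S.: A fanning scheme for the parallel transport along geodesics on Riemannian manifolds. SIAM J. Numer. Anal. 56, 2563–2584 (2018)
13. Novak, E.: Deterministic and Stochastic Error Bounds in Numerical Analysis. Lecture Notes in Mathematics 1349, Springer (1988)
14. Petersen, P.: Riemannian Geometry, 3rd edn. Springer (2016)
15. Pennec, X.: Parallel transport with pole ladder: a third order scheme in affine connection spaces which is exact in affine symmetric spaces. arXiv:1805.11436 (2018)
16. Rhee, C.-H., Glynn, P.W.: Unbiased estimation with square root convergence for SDE models. Oper. Res. 63, 1026–1043 (2015)
17. Rumpf, M., Wirth, B.: Variational time discretization of geodesic calculus. IMA J. Numer. Anal. 35, 1011–1046 (2015)
18. Singer, A., Wu, H.-T.: Vector diffusion maps and the connection Laplacian. Comm. Pure Appl. Math. 65, 1067–1144 (2012)
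19. Suzuki, M.: Fractal decomposition of exponential operators with applications to many-body theories and Monte Carlo simulations. Phys. Lett. A 146, 319–323 (1990)
20. Younes, L.: Jacobi fields in groups of diffeomorphisms and applications. Quart. Appl. Math. 65, 113–134 (2007)

## A Computation of the remainder of the fanning step

We prove Lemma 1. Let $X$ be a point of $\gamma$, and let $\zeta,u\in T_X\mathcal M$ with $\|\zeta\|\le\rho$. The geodesic $t\mapsto\exp_X(t\zeta)$, $t\in[0,1]$, stays in $K$, and $\kappa_0\|\zeta\|^2\le1$. By (3), applied along this geodesic, the singular values of $d(\exp_X)_\zeta$ lie in $[0.82,1.18]$.

Set $f(r,t)=\exp_X(t(\zeta+ru))$, $T=\partial_tf$, $J=\partial_rf$ and $H=D_rJ$. A dot denotes the covariant derivative $D_t$. At $r=0$, the Jacobi equation and Grönwall's inequality give $\|J\|,\|\dot J\|\le C\|u\|$.

Apply $D_r$ to $\ddot J+R(J,T)T=0$. Using $D_rD_t-D_tD_r=R(J,T)$ and the first Bianchi identity, we obtain the second deviation equation (see [2]):
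$$\ddot H+R(H,T)T=-(\nabla_TR)(J,T)J-(\nabla_JR)(J,T)T-4R(J,T)\dot J.$$
At $t=0$ we have $J=0$ and $\dot J=u$ for all $r$, so $H(0)=\dot H(0)=0$. Write $\mathcal H_X(\zeta;u)$ for the value of $H$ at $(r,t)=(0,1)$. Grönwall's inequality gives
$$\|\mathcal H_X(\zeta;u)\|\le C(\kappa_0\rho+\kappa_1\rho^2)\|u\|^2\le C\Lambda_1^2\rho\,\|u\|^2.\tag{15}$$

Now let $c(r)=\exp_{\gamma(s)}((t-s)\dot\gamma(s)+ru)$ for $r\in[0,1]$. This curve starts at $\gamma(t)$ and has speed at most $1.18\|u\|\le\rho<\delta$. Hence $\xi(r)=\log_{\gamma(t)}c(r)$ is well defined and smooth, with $\|\xi\|\le\rho$ and $\|\xi'\|\le2\|u\|$. The chain rule gives
$$D_rc'=d(\exp_{\gamma(t)})_\xi\,\xi''+\mathcal H_{\gamma(t)}(\xi;\xi').$$
Estimate (15) bounds both the left-hand side and the last term, so $\|\xi''\|\le C\Lambda_1^2\rho\|u\|^2$. Since $\xi(0)=0$, $\xi'(0)=B_{s,t}u$ and $\xi(1)=\mathrm{fs}_{s,t}(u)$, Taylor's formula proves the lemma. ∎

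## B Geometry of the layered metrics

### B.1 Change of momentum at a wall

Use the hyperboloid model in $\mathbb R^{1,2}$, with $\gamma_0(s)=(\cosh s,\sinh s,0)$ and $e=(0,0,1)$. The Fermi coordinates of $\ell_s$ are given by
$$X=\cosh r\,\big(\cosh y\,\gamma_0(s)+\sinh y\,e\big)+\sinh r\,\dot\gamma_0(s).$$
Thus $y$ has the sign of $\langle X,e\rangle$ for every $s$. The field $\partial_y$ is
$$Y_s(X)=\langle X,e\rangle\gamma_0(s)-\langle X,\gamma_0(s)\rangle e.$$
Since $\gamma_0(s+\eta)=\cosh\eta\,\gamma_0(s)+\sinh\eta\,\dot\gamma_0(s)$, at the points of $\ell_s$ we have
$$Y_{s+\eta}=\cosh\eta\,\partial_y+\sinh\eta\,\sinh y\,\partial_r.$$
The momenta in the two cells adjacent to the wall $\ell_s\times\mathbb R$ are the inner products of the velocity with $Y_{s\pm h/2}$. The cell being entered corresponds to the sign of $\dot r$. Subtracting gives (14).

### B.2 Curvature and parallel transport

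On $\mathcal C_i$, an orthonormal frame for (11) is
$$e_0=\partial_r,\qquad e_1=\frac{\partial_y+\sigma_i\chi\,\partial_z}{\cosh r},\qquad e_2=\sqrt{1+b}\;\partial_z.$$
The supports of $\chi$ and $b$ are disjoint, so
$$[e_0,e_1]=-\tanh r\,e_1+f_1e_2,\qquad[e_0,e_2]=f_2e_2,\qquad[e_1,e_2]=0,$$
where $f_1=\sigma_i\chi'/\cosh r$ and $f_2=b'/(2(1+b))$.

By the Koszul formula, the components of $\nabla^jR$ are universal polynomials in $\tanh r$, $f_1$, $f_2$ and their derivatives up to order $j+1$. For $f_1=f_2=0$, they are those of $g_0$, for which $\|R\|=1$ and $\nabla R=0$. The functions $f_1,f_2$ and their derivatives up to order $k+1$ are bounded by $C_k\epsilon h^{-(k+2)}=C_kc_k$. For small $c_k$, it follows that $\|\nabla^jR\|\le2$ for $j\le k$. Multiplying the metric by $4$ divides these norms by $2^{j+2}$, which gives the curvature bounds of Lemma 4.

The Koszul formula also gives
$$\nabla_{e_0}e_0=0,\qquad\nabla_{e_0}e_1=\tfrac12f_1e_2,\qquad\nabla_{e_0}e_2=-\tfrac12f_1e_1.$$
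Hence $(\gamma_0,0)$ is a geodesic, and $\cos\Theta\,e_1-\sin\Theta\,e_2$ is parallel along it when $\Theta'=f_1/2$. Where this geodesic meets a wall, the frames $(e_1,e_2)$ of the adjacent cells equal the $g_0$-parallel frame $(e,\partial_z)$. Crossing $\mathcal C_i$ therefore adds $\sigma_i\vartheta$ to $\Theta$, where
$$\vartheta=\frac12\int\frac{\chi'(r)}{\cosh r}\,dr=\frac12\int\chi(r)\,\frac{\sinh r}{\cosh^2r}\,dr.$$
On the support of $\chi$, the last integrand lies between $r\chi(r)/2$ and $r\chi(r)$. Since $\int r\chi\,dr=\epsilon h^2\int r\phi\,dr$, we obtain $\epsilon h^2/C\le\vartheta\le\epsilon h^2$.

### B.3 Injectivity radius

By (11), $g_\sigma-g_0$ has $g_0$-norm at most $C\epsilon$. In particular $g_\sigma$ is complete for small $c_k$. The difference of the two Levi-Civita connections has norm at most $C\epsilon/h\le Cc_k$.

Fix a point $X$ and let $f=\frac12d_{g_0}(X,\cdot)^2$. The manifold $\mathbb H^2\times\mathbb R$ is simply connected with nonpositive curvature, so Hessian comparison [14, Ch. 6] gives $\mathrm{Hess}_{g_0}f\ge g_0$. On the $g_0$-ball of radius $2$ about $X$ we have $\|df\|\le2$. Hence $\mathrm{Hess}_{g_\sigma}f$ is positive definite there if $c_k$ is small.

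A nonconstant $g_\sigma$-geodesic loop at $X$ of length at most $1$ would stay in this ball. Along it, $f$ would be strictly convex, nonnegative, and zero at both ends, which is impossible.

By Klingenberg's lemma [6, Ch. 13], a cut point nearest to $X$ is either conjugate to $X$ along a minimizing geodesic or the midpoint of a geodesic loop at $X$ formed by two minimizing geodesics. The sectional curvature is at most $2$, so conjugate points occur at length at least $\pi/\sqrt2$. The injectivity radius of $g_\sigma$ is thus at least $\frac12$, and that of $4g_\sigma$ is at least $1$. This completes the proof of Lemma 4. ∎
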